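\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\Mpl{M_\mathrm{Pl}}
\def\bmat{\beta_m}
\def\bg{\beta_\gamma}
\def\FF{\mathcal{F}}

\begin{document}
\title{Testing the Chameleon--Photon Coupling without Choosing a Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive limits on the chameleon--photon coupling $\bg$ that apply to every convex runaway potential. Such a potential screens sources of one sign only, and for either sign of $\bg$ electromagnetism supplies a source that cannot be screened. For the usual choice $\bg>0$ this source is the Coulomb energy of nuclei. We show that the MICROSCOPE experiment then requires $\bg\le\max(10^3\bmat,\,2\times10^{-4})$, where $\bmat$ is the matter coupling. At $\bmat=1$ this is seven orders of magnitude below the solar limit and three below the X-ray limit on very light particles. For $\bg<0$ the source is a magnetic field. We prove a nonperturbative upper bound on the dipole moment of an axisymmetric star, which for magnetars in the vacuum dipole model gives $|\bg|\lesssim10^7$. An afterglow at present laboratory sensitivity therefore requires $\bg>0$ and $\bmat\gtrsim7\times10^7$.
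\end{abstract}

\section{Introduction}

If a light scalar field drives the acceleration of the universe, something must hide it from local tests of gravity. Chameleons hide by becoming heavy in dense surroundings \cite{KW,chamcos}. Weltman \cite{source} discussed chameleons with separate couplings $\bmat$ and $\bg$ to matter and to photons, and described how $\bg$ can be probed by trapping the particles in a vacuum chamber and watching for an afterglow. This search and its successors all need the particle to be light in some places, and often heavy in others. Their limits can therefore be evaded by changing the potential. Is there a test of $\bg$ that survives such a change?

In this article we give two, one for each sign of $\bg$. Both use the static field and need no particle production. The photon coupling is to $\vec B^2-\vec E^2$, which is negative in a nucleus and positive around a magnet. One of these two systems must push the field down its runaway potential, where nothing can stop it.

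\section{Chameleon Theories}

Tests of chameleons are reviewed in \cite{review}. The afterglow was proposed in \cite{afterglow} and sought by GammeV and CHASE \cite{gammev,chase,design}, which reached $\bg\approx7\times10^{10}$. The CAST helioscope found $\bg<5.7\times10^{10}$ for $1<\bmat<10^6$ \cite{cast}. Solar energy loss gives $\bg\lesssim10^{10}$ for a potential set by the dark energy scale, and the same work reports a preliminary revision of the CAST limit to $6\times10^8$ \cite{solar}.

Further limits apply if the field is extremely light in space. Starlight polarization gives $|\bg|<2.2\times10^9$ for a Galactic mass below $1.3\times10^{-11}$\,eV \cite{starlight}. X-ray spectra seen through galaxy clusters limit the photon coupling of axion-like particles lighter than $10^{-12}$\,eV to $6.3\times10^{-13}\,\mathrm{GeV}^{-1}$ \cite{cluster}. For a chameleon that is equally light in a cluster, this corresponds to $|\bg|<1.5\times10^6$.

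It has long been known that a scalar coupled to $F^2$ violates the equivalence principle through the electromagnetic mass of atoms \cite{varalpha,DD}. Nonlinear environmental effects in other scalar models are studied in \cite{OP,BMS}. The closest chameleon work is that of Elder and Sakstein \cite{ES}, who included the electromagnetic part of the proton's scalar charge in hydrogen spectroscopy. They assumed that the matter coupling controls the screening, and left the opposite regime open. That regime is our subject. Magnetized stars were used in \cite{PD} to constrain a free ultralight scalar, perturbatively in the coupling. To our knowledge the bounds (\ref{main1}) and (\ref{dipole}) below are new.

\subsection{Ingredients}

We take the action of \cite{source}, normalized as in \cite{design},
\begin{equation}
S=\int d^4x\sqrt{-g}\left(\frac{\Mpl^2}{2}\mathcal R-\frac12(\partial\phi)^2-V(\phi)-\frac{e^{\bg\phi/\Mpl}}{4}F_{\mu\nu}F^{\mu\nu}\right)+S_m\big(e^{2\bmat\phi/\Mpl}g_{\mu\nu},\psi\big),
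\label{action}
\end{equation}
with $\Mpl=(8\pi G)^{-1/2}$ and $\bmat\ge0$. Of the potential we ask only that
\begin{equation}
V'\le0,\qquad V''\ge0 .
\label{runaway}
\end{equation}
This includes $\Lambda^4\exp(\Lambda^n/\phi^n)$ and $\Lambda^{4+n}/\phi^n$ for all $\Lambda>0$ and $n>0$. It excludes potentials with a minimum of their own, such as $\lambda\phi^4$. Since (\ref{runaway}) fixes the direction of $\phi$, the sign of $\bg$ is physical. The literature usually takes it positive.

The fine-structure constant depends on the field. We write
\begin{equation}
u=\ln(\alpha/\alpha_0)=-\bg(\phi-\phi_0)/\Mpl ,
\label{udef}
\end{equation}
where $\alpha_0=\alpha(\phi_0)$ is the measured value, and we normalize $\vec E$ and $\vec B$ at $\phi_0$.

\subsection{Effective Potential}

A fraction $Q_i$ of the mass of an atom of species $i$ is electromagnetic. To first order in $\alpha$,
\begin{equation}
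m_i(\phi)=m_i(\phi_0)\,e^{\bmat(\phi-\phi_0)/\Mpl}\left(1-Q_i+Q_ie^{u}\right).
\label{mass}
\end{equation}
For atomic number $Z$ and mass number $A$, Damour and Donoghue \cite{DD} give
\begin{equation}
Q\simeq\left[-1.4+8.2\,\frac ZA+7.7\,\frac{Z(Z-1)}{A^{4/3}}\right]\times10^{-4},
\label{Q}
\end{equation}
where the last term is the nuclear Coulomb energy. Some values are
\begin{center}
\begin{tabular}{c|cccccccc}
 & H & He & N & O & Si & Ti & Fe & Pt\\ \hline
$10^3Q$ & 0.68 & 0.51 & 1.23 & 1.34 & 1.92 & 2.28 & 2.58 & 4.28
\end{tabular}
\end{center}
and $Q<5\times10^{-3}$ for all natural elements.

Atoms with number densities $n_i$ add $\sum_in_im_i(\phi)$ to the effective potential. With $\rho_i=n_im_i$, the static field equation is
\begin{equation}
\nabla^2\phi=V'(\phi)+j,\qquad
j=\frac1{\Mpl}\Big[\sum_i\beta_i\rho_i+\frac{\bg}{2}e^{-u}(\vec B^2-\vec E^2)\Big].
\label{eom}
\end{equation}
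Here $\vec E$ and $\vec B$ are the macroscopic fields, and
\begin{equation}
\beta_i=\Mpl\frac{d\ln m_i}{d\phi}=\bmat-\bg\frac{Q_ie^u}{1-Q_i+Q_ie^u}.
\label{beta}
\end{equation}
At $u=0$ matter thus couples with strength $\bmat-Q_i\bg$. The effective potential of \cite{source}, when evaluated with the macroscopic fields alone, omits the second term. For $\bmat=1$ and $\bg=10^{11}$ the omitted term is about $10^8$ times the one that is kept, and it has the opposite sign. We will use two properties of (\ref{mass}): $m_i$ is convex in $\phi$, and the fraction in (\ref{beta}) increases with $u$.

\subsection{Failure of the Thin Shell Effect}

A body has a thin shell when $V'$ cancels $j$ through most of its interior \cite{KW}. This needs $j>0$. Integrating (\ref{eom}) over any region $\Omega$ and using $V'\le0$ gives
\begin{equation}
-\oint_{\partial\Omega}\nabla\phi\cdot d\vec S\;\ge\;-\int_\Omega j\,d^3x .
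\label{gauss}
\end{equation}
A body with $j<0$ therefore produces at least its full unscreened flux, however large or dense it is.

We also need to know how much an apparatus can disturb the field that it measures. Let $\phi$ solve (\ref{eom}) with negligible macroscopic electromagnetic fields. Let $\phi+\delta\phi$ be the solution after adding a body whose source is $j_b$, with $\delta\phi\to0$ at infinity. Since $V$ and $m_i$ are convex, subtracting the two equations gives $(-\nabla^2+c)\delta\phi=-j_b$ for some function $c\ge0$. Let $w\ge0$ be the decaying solution of $-\nabla^2w=|j_b|$. Then $(-\nabla^2+c)(w\pm\delta\phi)\ge0$, so $|\delta\phi|\le w$ by the maximum principle. If the body's couplings obey $|\beta_i|\le\beta_b$ and its Newtonian potential has magnitude at most $U$, it follows that
\begin{equation}
|\delta\phi|\le2\beta_b\Mpl U .
\label{disturb}
\end{equation}
Neither (\ref{gauss}) nor (\ref{disturb}) contains any parameter of the potential.

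\section{Tests in Orbit: The MICROSCOPE Experiment}
\label{s:earth}

Consider first $\bg>0$. We will show that
\begin{equation}
\boxed{\;\bg\le\max\left(10^3\bmat,\;2\times10^{-4}\right).\;}
\label{main1}
\end{equation}
We treat the Earth as static and spherical, with mass $M_\oplus$, radius $R_\oplus$ and its usual layered structure. Two observations enter.
\begin{itemize}
\item[(i)] From the ground up to and including the orbit at $r_s=R_\oplus+710$\,km, we have $|u|\le10^{-5}$. This is a weak requirement. Airglow and geocoronal lines from free atoms at these heights arrive at their laboratory wavelengths, and clocks flown in space are far more restrictive \cite{GPA}.
\item[(ii)] At $r_s$, MICROSCOPE measured $\eta=[-1.5\pm2.3\pm1.5]\times10^{-15}$ for the difference in acceleration of titanium and platinum alloys, in units of $g=GM_\oplus/r_s^2$ \cite{microscope}. We use the two standard deviation limit $|\eta|<7\times10^{-15}$.
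\end{itemize}
We assume nothing about the size of $u$ inside the Earth, where for large $\bg$ the couplings could not be linearized.

\subsection{The Field of the Earth}

Suppose that $\bg>10^3\bmat$. By (\ref{Q}), the mass average of $Q$ is at least $1.2\times10^{-3}$ in the core, the mantle, the crust, the oceans and the air. Wherever $u\ge-10^{-2}$, equation (\ref{beta}) then bounds the mass average $\bar\beta$ of the coupling:
\begin{equation}
\bar\beta\le\left(10^{-3}-0.99\times1.2\times10^{-3}\right)\bg\le-\beta_*,\qquad\beta_*=1.8\times10^{-4}\,\bg .
\end{equation}
We neglect the geomagnetic field and the hydrogen and helium of the exosphere. Their integrated source is less than $10^{-6}$ of that of the air alone.

Define the flux $\FF(r)=-4\pi r^2\phi'(r)$, which vanishes at $r=0$. Equations (\ref{udef}) and (\ref{gauss}) give
\begin{equation}
u'=\frac{\bg\FF}{4\pi\Mpl r^2}\quad\text{everywhere},\qquad
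\FF'\ge\frac{4\pi r^2\beta_*\rho}{\Mpl}\quad\text{where }u\ge-10^{-2}.
\label{flux}
\end{equation}
Let $r_1$ be the smallest radius such that $u\ge-10^{-2}$ on all of $[r_1,r_s]$. By (i), $r_1<R_\oplus$. Either $r_1=0$, or else $u(r_1)=-10^{-2}$ and $u'(r_1)\ge0$. In both cases $\FF(r_1)\ge0$, so $\FF$ is nonnegative and nondecreasing on $[r_1,r_s]$.

Put $K=\bg\FF(R_\oplus)/(4\pi\Mpl R_\oplus)$. Integrating $u'$ upwards from the ground gives
\begin{equation}
2\times10^{-5}\ge u(r_s)-u(R_\oplus)\ge K\left(1-R_\oplus/r_s\right)\ge0.1\,K ,
\end{equation}
so $K\le2\times10^{-4}$. If $r_1>0$, integrating downwards gives
\begin{equation}
10^{-2}-10^{-5}\le u(R_\oplus)-u(r_1)\le K\left(R_\oplus/r_1-1\right).
\end{equation}
Hence $r_1<R_\oplus/50$ in either case. A ball of this radius holds less than $10^{-4}$ of the mass of the Earth. Integrating $\FF'$ from $r_1$, we conclude that
\begin{equation}
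\FF(r)\ge0.99\,\beta_*M_\oplus/\Mpl\quad(R_\oplus\le r\le r_s),\qquad
-\phi'(r_s)\ge1.98\,\beta_*\Mpl\,g .
\label{gradient}
\end{equation}

This already gives a limit. Since $GM_\oplus/R_\oplus=6.96\times10^{-10}$, equation (\ref{gradient}) implies $K\ge2.4\times10^{-13}\bg^2$, and so $\bg<3\times10^4$. For $\bmat\ge30$ this contradicts $\bg>10^3\bmat$. In that range (\ref{main1}) follows from observation (i) and $V'\le0$ alone.

\subsection{The Field in the Satellite}

For smaller $\bmat$ we use (ii), still supposing $\bg>10^3\bmat$. A test mass has acceleration $-\beta_i\nabla\phi/\Mpl$, averaged over its volume. The two alloys differ by $\Delta Q=1.9\times10^{-3}$, so their couplings differ by $\Delta Q\,\bg$. The gradient (\ref{gradient}) then produces a differential acceleration directed at the Earth, of size
\begin{equation}
\Delta a\ge1.98\,\beta_*\,\Delta Q\,\bg\,g\ge6.7\times10^{-7}\,\bg^2\,g .
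\label{signal}
\end{equation}

We must check that the satellite cannot shield this signal. All its materials obey $|\beta_i|\le\beta_b=5\times10^{-3}\bg$. Its mass is below $350$\,kg and its density is everywhere below $22\,\mathrm{g\,cm^{-3}}$. The largest Newtonian potential allowed by these two numbers occurs at the centre of a uniform ball, and is $U<2.3\times10^{-7}\,\mathrm{m^2s^{-2}}$. By (\ref{disturb}) and $\bg<3\times10^4$, the satellite changes $u$ by less than $10^{-16}$, so the couplings themselves are unaffected.

The test masses are homogeneous hollow cylinders of length $\ell>4$\,cm, measured along their axis. The volume average of the axial derivative of $\delta\phi$ is the difference of its averages over the two end faces, divided by $\ell$. With (\ref{disturb}) and $g=7.9\,\mathrm{m\,s^{-2}}$, the acceleration of each mass therefore changes by at most
\begin{equation}
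4\beta_b^2U/\ell<10^{-10}\,\bg^2\,g .
\end{equation}
This holds in every orientation and is less than a thousandth of (\ref{signal}). Thus $|\eta|>6\times10^{-7}\bg^2$, and (ii) requires $\bg<1.1\times10^{-4}$. This establishes (\ref{main1}).

The coefficient $10^3$ scales inversely with the smallest terrestrial value of $Q$, and shares its nuclear uncertainty. It also refers to the definition of $\bmat$ in (\ref{mass}), as the low energy coupling to the non-electromagnetic mass. Radiative corrections can shift this parameter by a multiple of $\bg$, so it is useful to restate the result in terms of a physical coupling. For hydrogen, $\beta_{\rm H}=\bmat-6.8\times10^{-4}\bg$, and (\ref{main1}) becomes
\begin{equation}
\bg\le\max\left(3.2\times10^3\,\beta_{\rm H},\;2\times10^{-4}\right).
\label{invariant}
\end{equation}
The same inequality holds for the coupling to solar plasma, whose mean $Q$ is slightly below that of hydrogen. This is the quantity called $\bmat$ in \cite{solar}. The bound cannot be removed by redefining $\bmat$.

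\section{Tests in the Sky: Magnetars}
\label{s:star}

Now let $\bg=-b<0$. Every atom has a positive coupling, and the Earth can be screened as usual. A magnetic field in vacuum, however, has $j<0$.

\subsection{The Magnetosphere}

Consider a slowly rotating star of radius $R$ with an axisymmetric magnetic field. We neglect the plasma outside it and the curvature of spacetime, as does the vacuum dipole model used to infer pulsar fields. Let $\phi_\infty$ be the equilibrium field in interstellar gas of density $\rho_\infty$ and coupling $\beta_\infty$, and take $\phi_0=\phi_\infty$.

The magnetic field drives $\phi$ above $\phi_\infty$. In that range (\ref{runaway}) gives
\begin{equation}
0\le-V'(\phi)\le-V'(\phi_\infty)=\beta_\infty\rho_\infty/\Mpl .
\end{equation}
Whatever its form, the potential is thus no stronger a source than the interstellar gas. Over a distance $L$ it contributes to $u$ an amount of order $b\beta_\infty\rho_\infty L^2/\Mpl^2$ at most. For $\rho_\infty=10^{-24}\,\mathrm{g\,cm^{-3}}$ and $L=10^{11}$\,cm, which lies beyond the light cylinder, this is $2\times10^{-29}\,b\beta_\infty$. We drop this term, as is justified for $b\beta_\infty\lesssim10^{26}$. The exterior equations are then
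\begin{equation}
\nabla^2u=-\frac{b^2}{2\Mpl^2}\,e^{-u}\vec B^2,\qquad
\nabla\cdot\vec B=0,\qquad\nabla\times(e^{-u}\vec B)=0 .
\label{vac}
\end{equation}
The factor $e^u$ acts as a permeability that can confine magnetic flux, as Gibbons and Wells found for dilatonic strings \cite{GW}.

Let $\varpi=r\sin\theta$ be the distance from the axis and $\hat e$ the azimuthal unit vector. The last equation in (\ref{vac}) and regularity on the axis exclude an azimuthal field. We can therefore write $\vec B=\nabla\Psi\times\hat e/\varpi$, with $\Psi/\varpi^2$ smooth. At large $r$ we require
\begin{equation}
u=O(r^{-1}),\qquad\Psi/\varpi^2=\mu\,r^{-3}+O(r^{-4}),
\label{asym}
\end{equation}
together with the differentiated forms of these expansions. Here $\mu$ is the dipole moment seen from far away, which controls the spin-down.

Suppose that on the surface $r=R$ we have
\begin{equation}
|B_r|\le B_s,\qquad-1\le u\le4\ln y,\qquad\text{where}\quad y=\frac{bB_sR}{2\Mpl}\ge10 .
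\label{surface}
\end{equation}
The condition on $u$ includes a screened surface, $u\simeq0$, and also allows $\alpha$ there to be as large as $y^4\alpha_0$. We claim that every smooth solution of (\ref{vac})--(\ref{surface}) obeys
\begin{equation}
\boxed{\;|\mu|\le\frac{2\Mpl R^2N^2}{b},\qquad N=1+\ln(1+y^2).\;}
\label{dipole}
\end{equation}
In Maxwell theory $\mu$ grows in proportion to the surface field. Here it can grow at most as the square of a logarithm.

\subsection{Proof of the Dipole Bound}

Define $X=\varpi e^{u/2}$ and $Y=b\Psi/(2\Mpl)$. Off the axis $\nabla^2\ln\varpi=0$, and (\ref{vac}) becomes
\begin{equation}
\nabla^2\ln X=-\frac{|\nabla Y|^2}{X^2},\qquad\nabla\cdot\frac{\nabla Y}{X^2}=0 .
\label{ernst}
\end{equation}
These are the Euler--Lagrange equations of $(|\nabla X|^2+|\nabla Y|^2)/X^2$. They describe a harmonic map into the hyperbolic plane, a structure we borrow from axisymmetric gravity \cite{ernst}. This Lagrangian is invariant under the inversion $(X,Y)\to(X,Y)/(X^2+Y^2)$, so the inverted pair also solves (\ref{ernst}). Write that pair as $(e^{-f}/\varpi,\,\chi)$, where
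\begin{equation}
e^f=e^{u/2}+\frac{Y^2}{\varpi^2}\,e^{-u/2},\qquad\chi=\frac{Y/\varpi^2}{e^u+Y^2/\varpi^2}.
\label{fchi}
\end{equation}
Then
\begin{equation}
\nabla^2f=\varpi^2e^{2f}|\nabla\chi|^2,\qquad\nabla\cdot\left(\varpi^2e^{2f}\nabla\chi\right)=0 .
\label{dual}
\end{equation}
Both $f$ and $\chi$ are smooth on the axis, so (\ref{dual}) holds there too.

The inversion turns the dipole moment into a conserved flux. Put $k=b\mu/(2\Mpl)$. By (\ref{asym}), $f\to0$ and $r^4\partial_r\chi\to-3k$ at infinity. On a sphere of radius $r$ we have $\oint\varpi^2dS=8\pi r^4/3$. The second equation in (\ref{dual}) therefore gives
\begin{equation}
\oint\varpi^2e^{2f}\,\partial_r\chi\;dS=-8\pi k\qquad\text{for every }r\ge R .
\label{charge}
\end{equation}

Next we bound $f$. The function $\Psi$ vanishes at both poles, so on the surface
\[
|\Psi|\le B_sR^2(1-|\cos\theta|)\le B_sR\,\varpi .
\]
Thus $|Y|/\varpi\le y$ and $e^f\le e^{u/2}+y^2e^{-u/2}$ there. The right side is convex in $u$, and at both ends of the interval in (\ref{surface}) it is at most $e^{1/2}(1+y^2)$. Hence $f\le N-\frac12$ on the surface. Now $f$ is subharmonic by (\ref{dual}), $u$ is superharmonic by (\ref{vac}), and $f\ge u/2$ by (\ref{fchi}). Both vanish at infinity, so the maximum principle gives
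\begin{equation}
-\frac R{2r}\le f\le\Big(N-\frac12\Big)\frac Rr .
\label{fbound}
\end{equation}

Applying the Cauchy--Schwarz inequality to (\ref{charge}), and then using (\ref{dual}) and (\ref{fbound}), we find
\begin{equation}
(8\pi k)^2\le\oint\varpi^2e^{2f}dS\,\oint\varpi^2e^{2f}|\nabla\chi|^2dS
\le\frac{8\pi}3\,r^4e^{2NR/r}\oint\nabla^2f\,dS .
\end{equation}
Let $h(r)$ be $r$ times the spherical average of $f$. Then $\oint\nabla^2f\,dS=4\pi r\,h''$, and so
\begin{equation}
h''\ge6k^2r^{-5}e^{-2NR/r}.
\label{convex}
\end{equation}
By (\ref{fbound}), $h$ lies between $-R/2$ and $(N-\frac12)R$. A bounded convex function on $[R,\infty)$ has $h'\le0$. For any $r_2>R$ it follows that
\begin{equation}
\int_R^{r_2}(r-R)\,h''\,dr=(r_2-R)h'(r_2)+h(R)-h(r_2)\le NR .
\end{equation}
Insert (\ref{convex}), let $r_2\to\infty$ and substitute $x=R/r$. This gives
\begin{equation}
NR\ge\frac{6k^2}{R^3}\int_0^1(1-x)x^2e^{-2Nx}dx
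\ge\frac{6k^2}{R^3}\int_0^\infty(1-x)x^2e^{-2Nx}dx
=\frac{3k^2\,(N-\frac32)}{2R^3N^4},
\end{equation}
where the second step holds because the integrand is negative for $x>1$. Since $y\ge10$, we have $N>\frac92$ and hence $\frac32(N-\frac32)\ge N$. Therefore $|k|\le N^2R^2$, which is (\ref{dipole}).

\subsection{Observed Dipoles}

We take the generous values $R=14$\,km and $B_s=10^{18}$\,G. At this field the magnetic energy is comparable to the gravitational binding energy of the star. Using $\Mpl=2.46\times10^{24}$\,G\,cm, equation (\ref{dipole}) reads
\begin{equation}
b\le\frac{9.64\times10^{36}\,\mathrm{G\,cm^3}}{|\mu|}\,\Big[1+\ln\big(1+0.081\,b^2\big)\Big]^2 .
\label{numerical}
\end{equation}
The ratio $N^2/b$ decreases with $b$ when $N>4$, so this is an upper limit on $b$.

A star with period $P$ and the standard moment of inertia $10^{45}\,\mathrm{g\,cm^2}$ has a spin-down dipole $\mu=3.2\times10^{37}(P\dot P/\mathrm{s})^{1/2}\,\mathrm{G\,cm^3}$. The published values for two magnetars \cite{mcgill} and one radio pulsar \cite{radio} give the following limits.
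\begin{center}
\begin{tabular}{l|c|c}
Star & $\mu$ (G\,cm$^3$) & upper limit on $b$\\ \hline
SGR 1806$-$20 & $2.0\times10^{33}$ & $4.2\times10^6$\\
1E 1841$-$045 & $7\times10^{32}$ & $1.4\times10^7$\\
PSR J1847$-$0130 & $9.4\times10^{31}$ & $1.4\times10^8$
\end{tabular}
\end{center}
The torque on SGR 1806$-$20 is strongly variable, so we adopt the second line:
\begin{equation}
|\bg|\lesssim1.4\times10^7\qquad(\bg<0).
\label{main2}
\end{equation}

This limit rests on more assumptions than (\ref{main1}). The proof does not cover plasma, magnetospheric currents or non-axisymmetric fields. Winds can also make spin-down overestimate $\mu$, and the limit scales roughly as $1/\mu$. Finally, we have taken the exponential in (\ref{action}) at face value up to large $u$. A theory in which the growth of $\alpha$ is cut off, by quantum corrections or otherwise, need not obey (\ref{main2}).

\section{Tests in the Lab: What Remains for the Afterglow}

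The table compares our limits with earlier ones.
\begin{center}
\begin{tabular}{l|c|l}
Test & limit on $|\bg|$ & main condition\\ \hline
CHASE \cite{chase} & $7\times10^{10}$ & light in the chamber, heavy in its walls\\
CAST \cite{cast} & $5.7\times10^{10}$ & produced in the Sun\\
Solar energy loss \cite{solar} & $10^{10}$ & produced in the Sun\\
Starlight \cite{starlight} & $2.2\times10^9$ & mass below $1.3\times10^{-11}$\,eV\\
CAST, preliminary \cite{solar} & $6\times10^8$ & produced in the Sun\\
Cluster X-rays \cite{cluster} & $1.5\times10^6$ & mass below $10^{-12}$\,eV\\ \hline
Section \ref{s:earth} & $\max(10^3\bmat,2\times10^{-4})$ & $\bg>0$\\
Section \ref{s:star} & $1.4\times10^7$ & $\bg<0$, vacuum magnetosphere
\end{tabular}
\end{center}
For $\bg>0$ and $\bmat<1.5\times10^3$, equation (\ref{main1}) is stronger than every earlier entry, even for the potentials most favourable to that entry. It improves on CAST throughout the published range $1<\bmat<10^6$, by factors between $57$ and $5.7\times10^7$. For larger $\bmat$, and for $\bg<0$, the cluster limit remains stronger than ours when the field is light enough for it to apply. Our limits have no such condition on the mass.

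Combining (\ref{main1}) and (\ref{main2}), an afterglow at the sensitivity of CHASE requires
\begin{equation}
\bg>0\qquad\text{and}\qquad\bmat\gtrsim7\times10^7 .
\end{equation}
When the trapped particles decay slowly, the afterglow rate scales as $\bg^4$ \cite{design}. For $\bmat\le10^6$ both signs obey $|\bg|\le10^9$, so the rate is below the CHASE threshold by a factor of more than $10^7$, even with perfect trapping.

Solar searches are affected in the same way. The benchmark $\bmat=10^2$, $\bg=10^{10}$ used in \cite{solar} violates (\ref{invariant}) by more than four orders of magnitude.

\section{Conclusions}

The two couplings of a runaway chameleon cannot be chosen independently. A positive photon coupling above about $10^3\bmat$ reverses the scalar charge of the Earth and removes its thin shell, and is excluded unless $\bg<2\times10^{-4}$. A negative photon coupling leaves magnetic fields unscreened and limits the dipole moment that a star can display. Within the vacuum dipole model this conflicts with magnetars for $|\bg|\gtrsim10^7$.

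Neither argument depends on the scale or the shape of the runaway potential. They leave open the strongly coupled region $0<\bg\le10^3\bmat$ with $\bmat\gtrsim7\times10^7$, which is where afterglow searches for these models should now be aimed.

\begin{thebibliography}{99}

\bibitem{KW} J.~Khoury and A.~Weltman, Phys.\ Rev.\ Lett.\ {\bf 93}, 171104 (2004); Phys.\ Rev.\ D {\bf 69}, 044026 (2004).

\bibitem{chamcos} Ph.~Brax, C.~van de Bruck, A.-C.~Davis, J.~Khoury and A.~Weltman, Phys.\ Rev.\ D {\bf 70}, 123518 (2004).

\bibitem{source} A.~Weltman, \emph{Testing Chameleon Models in the Laboratory}, {\tt arXiv:0805.3461}.

\bibitem{review} C.~Burrage and J.~Sakstein, Living Rev.\ Rel.\ {\bf 21}, 1 (2018).

\bibitem{afterglow} M.~Ahlers \emph{et al.}, {\tt arXiv:0710.1555}; H.~Gies, D.~F.~Mota and D.~J.~Shaw, {\tt arXiv:0710.1556}.

\bibitem{gammev} A.~S.~Chou \emph{et al.}, Phys.\ Rev.\ Lett.\ {\bf 102}, 030402 (2009).

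\bibitem{chase} J.~H.~Steffen \emph{et al.}, Phys.\ Rev.\ Lett.\ {\bf 105}, 261803 (2010).

\bibitem{design} A.~Upadhye, J.~H.~Steffen and A.~S.~Chou, {\tt arXiv:1204.5476}.

\bibitem{cast} V.~Anastassopoulos \emph{et al.} [CAST Coll.], {\tt arXiv:1808.00066}.

\bibitem{solar} T.~O'Shea, A.-C.~Davis, M.~Giannotti, S.~Vagnozzi, L.~Visinelli and J.~K.~Vogel, {\tt arXiv:2406.01691}.

\bibitem{starlight} C.~Burrage, A.-C.~Davis and D.~J.~Shaw, {\tt arXiv:0809.1763}.

\bibitem{cluster} J.~Sisk-Reyn\'es \emph{et al.}, {\tt arXiv:2109.03261}; C.~S.~Reynolds \emph{et al.}, {\tt arXiv:1907.05475}.

\bibitem{varalpha} J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 25}, 1527 (1982); G.~Dvali and M.~Zaldarriaga, Phys.\ Rev.\ Lett.\ {\bf 88}, 091303 (2002).

\bibitem{DD} T.~Damour and J.~F.~Donoghue, Phys.\ Rev.\ D {\bf 82}, 084033 (2010), {\tt arXiv:1007.2792}.

\bibitem{OP} K.~A.~Olive and M.~Pospelov, Phys.\ Rev.\ D {\bf 77}, 043524 (2008).

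\bibitem{BMS} A.~Banerjee, S.~Mukherjee and S.~Stelzl, {\tt arXiv:2611.14473}.

\bibitem{ES} B.~Elder and J.~Sakstein, {\tt arXiv:2305.15638}.

\bibitem{PD} T.~K.~Poddar and A.~Dighe, {\tt arXiv:2501.02286}.

\bibitem{GPA} R.~F.~C.~Vessot \emph{et al.}, Phys.\ Rev.\ Lett.\ {\bf 45}, 2081 (1980).

\bibitem{microscope} P.~Touboul \emph{et al.} [MICROSCOPE Coll.], Phys.\ Rev.\ Lett.\ {\bf 129}, 121102 (2022).

\bibitem{GW} G.~W.~Gibbons and C.~G.~Wells, {\tt arXiv:hep-th/9312014}.

\bibitem{ernst} F.~J.~Ernst, Phys.\ Rev.\ {\bf 167}, 1175 (1968); G.~Weinstein, Commun.\ Pure Appl.\ Math.\ {\bf 43}, 903 (1990). For related symmetries with a dilaton see F.~Dowker, J.~P.~Gauntlett, D.~A.~Kastor and J.~Traschen, Phys.\ Rev.\ D {\bf 49}, 2909 (1994).

\bibitem{mcgill} S.~A.~Olausen and V.~M.~Kaspi, Astrophys.\ J.\ Suppl.\ {\bf 212}, 6 (2014).

\bibitem{radio} M.~A.~McLaughlin \emph{et al.}, Astrophys.\ J.\ {\bf 591}, L135 (2003).

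\end{thebibliography}
\end{document}
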